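\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\f}{\mathbf f}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The $\sll_3$ volume conjecture for the figure-eight knot]
{On the asymptotic expansion of quantum invariants in higher rank:
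the $\sll_3$ volume conjecture for the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\sll_3$ Kashaev invariant of the figure-eight knot grows at the rate of four times the hyperbolic volume. This is the largest volume of a $\mathrm{PGL}_3(\mathbb C)$-representation of the knot group. More precisely, we obtain an asymptotic formula, with explicit leading coefficient, at the roots $e^{\frac{2\pi\ii}{N+\delta}}$ for every $|\delta|<\frac12$. We also obtain a closed formula for all colored $\sll_3$ invariants of this knot, and the lower bound in the rank two Chen--Yang conjecture for its complement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Kas,MM}, Kashaev and Murakami--Murakami conjectured that the colored Jones polynomials of a hyperbolic knot at $e^{\frac{2\pi\ii}{N}}$ determine the volume of its complement. In \cite{CY}, Chen and Yang moved to the root $e^{\frac{2\pi\ii}{N+1/2}}$ and stated the analogous conjecture for Reshetikhin--Turaev and Turaev--Viro invariants, and Wong and Yang \cite{WY} gave a relative version. In \cite{CZ}, Chen and Zhu derived asymptotic formulas for the relative invariants and the Turaev--Viro invariants of surgeries on one component of the Whitehead link. Further cases are proved in \cite{Oht,DKY,BDKY} and, recently, in \cite{Shen,MWYY}.

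All of these results concern $\sll_2$. The principle behind them, that quantum invariants see the flat connection of largest volume, makes a new prediction for $\sll_n$. The composition of the holonomy of a cusped hyperbolic manifold $M$ with the irreducible $n$-dimensional representation has volume $\frac{n^3-n}{6}\Vol(M)$ \cite{GTZ}, and no representation into $\mathrm{PGL}_n(\mathbb C)$ has larger volume \cite{BBI}. Let $J_\lambda(K;t)$ be the invariant of a $0$-framed knot $K$ colored by the irreducible $U_v(\sll_n)$-module of highest weight $\lambda$, where $t=v^2$, normalized to be $1$ on the unknot. Let $\rho$ be the Weyl vector. Complex Chern--Simons theory (see \cite{DGG}) suggests the following form of the volume conjecture. For $n=2$ it is Kashaev's.

\begin{conjecture}\label{conj}
For a hyperbolic knot $K$ and $n\ge2$, we have
\begin{equation}
\lim_{N\to\infty}\frac{2\pi}{N}\log\Big|J_{(N-1)\rho}\big(K;e^{\frac{2\pi\ii}{N}}\big)\Big|=\frac{n^3-n}{6}\,\Vol(S^3\setminus K).
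\end{equation}
\end{conjecture}

We know of no hyperbolic knot and no $n\geq3$ for which this has been proved. The closest earlier work is the $SU(n)$ volume conjecture of Chen, Liu and Zhu \cite{CLZ}, which they verified for the figure-eight knot $4_1$. It uses symmetric powers as colors, and its limit is the $\sll_2$ volume for every $n$. The color $(N-1)\rho$ behaves differently, because its weight spaces have unbounded dimension.

In this paper we prove Conjecture \ref{conj} for $n=3$ and $K=4_1$, in a sharper form that also covers shifted roots like those of \cite{CZ}. Let $\Lambda$ be the Lobachevsky function of Section \ref{sub-Lob}. The potential function is
\begin{equation}\label{eq-V}
V(\theta)=\pi\ii\,(\theta_4-\theta_3)(\theta_1-\theta_2)-\sum_{j=1}^{2}\Big(2\Lambda(\theta_j)+\Lambda(\theta_3-\theta_j)+\Lambda(\theta_4-\theta_j)\Big).
\end{equation}
It has a critical point $\theta^0=(\frac56,\frac56,\frac53,\frac53)$. Put $\zeta=V(\theta^0)$ and
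\begin{equation}\label{eq-omega}
\omega(\delta)=\Big(\frac{\sin\pi\delta}{\pi\delta}\Big)^2\,\frac{\sin2\pi\delta}{2\pi\delta},\qquad \omega(0)=1.
\end{equation}

\begin{theorem}\label{thm-main}
Let $n=3$ and fix a real number $\delta$ with $|\delta|<\frac12$. As $N\to\infty$,
\begin{equation}
J_{(N-1)\rho}\big(4_1;e^{\frac{2\pi\ii}{N+\delta}}\big)=\frac{\omega(\delta)}{\sqrt{21}}\,(N+\delta)^4\,e^{(N+\delta)\zeta}\Big(1+O\Big(\frac1N\Big)\Big).
\end{equation}
\end{theorem}

By Proposition \ref{prop-geom}, $2\pi\zeta=4\Vol(S^3\setminus4_1)$. Hence we have

\begin{corollary}
For $n=3$ and $|\delta|<\frac12$,
\[
\lim_{N\to\infty}\frac{2\pi}{N}\log\Big|J_{(N-1)\rho}\big(4_1;e^{\frac{2\pi\ii}{N+\delta}}\big)\Big|=4\Vol(S^3\setminus4_1).
\]
In particular, Conjecture \ref{conj} holds for the figure-eight knot and $n=3$.
\end{corollary}

The rank one counterparts are due to Ekholm (see \cite{Mur}) and Andersen--Hansen \cite{AH} for $\delta=0$, and to Wong--Au \cite{WA} for $\delta=\frac12$. They start from the single sum of Habiro and L\^e \cite{Hab}. Our main algebraic step is a substitute for that sum, valid for every color. Write
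\[
\{x\}=v^x-v^{-x},\qquad \{x\}_k=\{x\}\{x-1\}\cdots\{x-k+1\},\qquad\{k\}!=\{k\}_k,
\]
and let a bar denote the substitution $v\mapsto v^{-1}$. For an $\sll_3$ weight $\lambda=(\lambda_1,\lambda_2)$ put $\lambda'=-\lambda-2\rho$. For $0\le c\le m$, define $R^\lambda_{ec}\in\mathbb Z[v^{\pm1}]$, which also depends on $m$, by expanding in powers of $v^w$:
\begin{equation}\label{eq-R}
\{\lambda_2+c-w\}_c\,\{\lambda_1-c+w\}_{m-c}=\sum_{e=0}^mR^\lambda_{ec}\,v^{(m-2e)w}.
\end{equation}

\begin{theorem}\label{thm-formula}
For every dominant weight $\lambda$ of $\sll_3$, we have $J_\lambda(4_1;v^2)=\sum_{m,l\ge0}J_{m,l}(\lambda)$. Here, for $m\le l$,
\[
J_{m,l}(\lambda)=\sum_{c,e=0}^m v^{l(c-e)}\{\lambda_1\}_c\{\lambda_2\}_{l-c}\{\lambda_1+e+1\}_e\{\lambda_2+l-e+1\}_{l-e}\,R^\lambda_{ec}\,\overline{R^{\lambda'}_{ce}},
\]
and $J_{l,m}(\lambda_1,\lambda_2)=J_{m,l}(\lambda_2,\lambda_1)$. Only finitely many terms are nonzero.
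\end{theorem}

We then turn to the Turaev--Viro invariants of the $PSU(3)$ theory, recalled in Section \ref{sec-TV}. The Chen--Yang root $e^{4\pi\ii/r}$ is replaced by $e^{6\pi\ii/r}$, which corresponds to $\delta=\pm\frac13$.

\begin{theorem}\label{thm-TV}
As $r$ runs over the integers prime to $3$,
\begin{equation}
\liminf_{r\to\infty}\frac{3\pi}{r}\log TV^{PSU(3)}_r\big(S^3\setminus4_1;e^{\frac{6\pi\ii}{r}}\big)\ \ge\ 4\Vol(S^3\setminus4_1).
\end{equation}
\end{theorem}

\begin{remark}
We expect equality in Theorem \ref{thm-TV}, but we do not prove the upper bound. We also do not prove Conjecture \ref{conj} for other knots or for $n\ge4$, although the trace formula in Proposition \ref{prop-trace} holds for all $n$. Note that $\omega(\frac12)=0$, so the root used in \cite{CZ} is exactly where our leading coefficient degenerates.
\end{remark}

The paper is arranged as follows. Section \ref{sec-pre} sets up the invariants and states three analytic lemmas. In Section \ref{sec-comp} we write the invariant as a sum of traces and prove Theorem \ref{thm-formula}. In Section \ref{sec-Poisson} we localize the sum and record the form of Poisson summation that we need. Section \ref{sec-geom} treats the critical point, and Section \ref{sec-asym} completes the proof of Theorem \ref{thm-main}. Theorem \ref{thm-TV} is proved in Section \ref{sec-TV}, and the analytic lemmas are proved in the Appendix.

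\section{Preliminaries}\label{sec-pre}

\subsection{Definition of the colored $\sll_n$ invariants}
We use the conventions of Lusztig \cite{Lus}. The simple roots satisfy $\alpha_i\cdot\alpha_i=2$. We write $\lambda_i=\lambda\cdot\alpha_i$, and $\hgt\mu$ for the height of $\mu$. The coproduct of $U_v(\sll_n)$ is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $\f=\bigoplus_\mu\f_\mu$ be the $\mathbb Q(v)$-algebra generated by elements $f_i$ of degree $\alpha_i$, subject to the quantum Serre relations. Let $x\mapsto x^+$ and $x\mapsto x^-$ be the homomorphisms sending $f_i$ to $E_i$ and to $F_i$. Let $\sigma$ be the anti-automorphism of $\f$ fixing each $f_i$, and let the bar be the automorphism fixing each $f_i$ and inverting $v$.

The map $r:\f\to\f\otimes\f$, $r(f_i)=f_i\otimes1+1\otimes f_i$, is a homomorphism for the product $(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$. There is a nondegenerate symmetric form on $\f$ with
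\[
(1,1)=1,\qquad (f_i,f_j)=\frac{\delta_{ij}}{1-v^{-2}},\qquad (x,yy')=(r(x),y\otimes y').
\]
Let $b$ run over a basis of $\f_\mu$, with dual basis $b^*$. By \cite[4.1.2, 4.1.3, 1.2.10]{Lus}, the quasi-$R$-matrix $\Theta=\sum\Theta_\mu$ and its inverse $\overline\Theta=\sum\overline\Theta_\mu$ are
\begin{equation}\label{eq-Theta}
\Theta_\mu=(-v)^{\hgt\mu}\sum_b b^-\otimes(b^*)^+,\qquad \overline\Theta_\mu=v^{\mu\cdot\mu/2}\sum_b b^-\otimes\sigma(b^*)^+ .
\end{equation}
Let $P$ be the flip, and let $\Pi$ act by $v^{\nu\cdot\nu'}$ on a tensor product of vectors of weights $\nu$ and $\nu'$. The braiding and its inverse are
\[
\check R=P\,\Pi\,\overline\Theta,\qquad \check R^{-1}=\Theta\,\Pi^{-1}P .
\]
Closing a strand on the left is the partial trace weighted by $K_{2\rho}$, and closing it on the right is the partial trace weighted by $K_{2\rho}^{-1}$. A $(1,1)$-tangle of writhe zero with closure $K$ acts on the irreducible module $V_\lambda$ by a scalar \cite{RT}. This scalar is $J_\lambda(K;v^2)$. Taking the mirror image replaces $v$ by $v^{-1}$.

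Let $u_\lambda$ be the highest weight vector of the Verma module of integral weight $\lambda$. Its Shapovalov form is the symmetric form with $\langle u_\lambda,u_\lambda\rangle=1$ for which $E_i$ is adjoint to $F_i$. We put $\Sh_\lambda(x,y)=\langle x^-u_\lambda,y^-u_\lambda\rangle$ for $x,y\in\f$.

\subsection{The Lobachevsky function}\label{sub-Lob}
The function
\[
\Lambda(\theta)=-\int_0^\theta\log|2\sin\pi\tau|\,d\tau
\]
is odd and has period $1$. Its restriction to $(0,1)$ extends holomorphically to $0<\operatorname{Re}\theta<1$. The maximum of $-\Lambda$ is $\Lambda_0=\Lambda(\frac16)$. It is attained exactly on $\frac56+\mathbb Z$, and $\Lambda''(\frac56)=\sqrt3\,\pi$. So there is $\eta>0$ such that
\begin{equation}\label{eq-quad}
-\Lambda(\theta)\le\Lambda_0-\eta\,\|\theta-\tfrac56\|^2\qquad(\theta\in\mathbb R),
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Below, $C$ and $\eta$ are positive constants that depend only on $\delta$ and may change from line to line.

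\subsection{Shifted quantum factorials}
Fix $|\delta|<\frac12$, let $N$ be large, and put $\kappa=N+\delta$. Define
\begin{equation}
s_k(x)=\prod_{j=1}^k2\sin\frac{\pi(j+x)}{\kappa},\qquad \Psi(\tau)=\int_0^\tau\log\frac{\sin\pi y}{\pi y}\,dy .
\end{equation}
The function $\Psi$ is odd and holomorphic on $|\operatorname{Re}\tau|<1$, and $\Psi(\tau)=O(\tau^3)$ near $0$.

\begin{lemma}\label{lem-global}
For real $x$ and $0\le k\le2N$,
\[
|s_k(x)|\le\kappa^C\exp\Big(\kappa\Lambda\big(\tfrac x\kappa\big)-\kappa\Lambda\big(\tfrac{k+x}\kappa\big)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem-local}
Uniformly for complex $x$ with $|x|\le\frac\kappa{10}$ and integers $k$ with $|\frac k\kappa-\frac56|\le\frac1{50}$, the function $\Gamma(1+x)s_k(x)$ is holomorphic in $x$, and
\[
\Gamma(1+x)\,s_k(x)=\sqrt\kappa\,\Big(\frac\kappa{2\pi}\Big)^x\exp\Big(-\kappa\Lambda\big(\tfrac{k+x+1/2}\kappa\big)-\kappa\Psi\big(\tfrac{x+1/2}\kappa\big)+O(\kappa^{-1})\Big).
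\]
\end{lemma}

\begin{lemma}\label{lem-Fourier}
For every $\gamma\in C_c^\infty(\mathbb R)$,
\[
\bigg|\int_{\mathbb R}\frac{\gamma(u/\sqrt\kappa)\,du}{\Gamma(1+\delta+u)\Gamma(1+\delta-u)}-\frac{2^{2\delta}\,\gamma(0)}{\Gamma(1+2\delta)}\bigg|\le\frac C\kappa\sum_{k=0}^4\|\gamma^{(k)}\|_{L^1}.
\]
\end{lemma}

\section{Computations of the colored $\sll_3$ invariant}\label{sec-comp}

\subsection{A trace formula}
In this subsection $n$ is arbitrary. Define a degree preserving operator $A_\lambda$ on $\f$ by
\begin{equation}
(A_\lambda x,y)=\Sh_\lambda(x,y),
\end{equation}
and put $\overline A_\lambda(x)=\overline{A_\lambda(\overline x)}$.

\begin{lemma}\label{lem-rec}
We have $A_\lambda1=1$ and, for homogeneous $x$,
\begin{equation}\label{eq-rec}
A_\lambda(f_ix)=v^{-1}\Big(v^{\lambda_i-|x|\cdot\alpha_i}f_i\,A_\lambda x-v^{-\lambda_i}(A_\lambda x)f_i\Big).
\end{equation}
In particular, $A_\lambda|_{\f_\mu}$ is a Laurent polynomial in the variables $v^{\lambda_i}$, in which the monomial $v^{\lambda\cdot\mu}$ has coefficient $v^{-\mu\cdot\mu/2}\,\mathrm{id}$.
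\end{lemma}

\begin{proof}
Let ${}_ir$ and $r_i$ be the adjoints of left and right multiplication by $(1-v^{-2})f_i$. By \cite[3.1.6]{Lus}, for $y$ of degree $|x|+\alpha_i$,
\[
E_i\,y^-u_\lambda=\frac{\big(v^{\lambda_i-|x|\cdot\alpha_i}\,{}_ir(y)-v^{-\lambda_i}r_i(y)\big)^-u_\lambda}{v-v^{-1}} .
\]
Substituting this in $\Sh_\lambda(f_ix,y)=\langle x^-u_\lambda,E_iy^-u_\lambda\rangle$ gives \eqref{eq-rec}. The last statement follows by induction on the height.
\end{proof}

\begin{proposition}\label{prop-trace}
For every dominant weight $\lambda$ of $\sll_n$, with $\lambda'=-\lambda-2\rho$,
\begin{equation}
J_\lambda(4_1;v^2)=\sum_\mu\tr\big(A_\lambda\overline A_{\lambda'}\big|_{\f_\mu}\big).
\end{equation}
The $\mu$-th term vanishes unless $\lambda-\mu$ is a weight of $V_\lambda$.
\end{proposition}

\begin{proof}
The knot $4_1$ is the closure of the braid $\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1$, whose writhe is zero. We close the first strand on the left and the third on the right, and evaluate the middle strand on the highest weight vector $u$ of $V_\lambda$. This makes two crossings trivial, a device we take from Yokota \cite{Yok}.

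Let $a$ and $c$ be vectors of weights $\lambda-\alpha$ and $\lambda-\beta$. Write $\Theta=\sum X\otimes Y$ and $\overline\Theta=\sum X'\otimes Y'$. Up to powers of $v$, the four crossings act as
\begin{align*}
a\otimes u\otimes c&\mapsto u\otimes a\otimes c\mapsto u\otimes Xc\otimes Ya\\
&\mapsto Y'Xc\otimes X'u\otimes Ya\mapsto Y'Xc\otimes Ya\otimes X'u .
\end{align*}
At the first crossing only $\overline\Theta_0$ acts, since $u$ is highest. At the last crossing only $\Theta_0$ contributes, since the middle output must be a multiple of $u$. This also forces $Y$ to have degree $\alpha$, and the trace over $c$ forces $Y'$ to have degree $\beta$.

The four factors $\Pi^{\pm1}$ contribute
\[
v^{(\lambda-\alpha)\cdot\lambda}\;v^{-(\lambda-\alpha)\cdot(\lambda-\beta)}\;v^{(\lambda-\alpha)\cdot(\lambda-\beta)}\;v^{-\lambda\cdot(\lambda-\beta)}=v^{\lambda\cdot(\beta-\alpha)},
\]
and the two partial traces contribute $v^{2\rho\cdot(\beta-\alpha)}$. Taking the traces, we obtain
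\begin{equation}\label{eq-state}
J_\lambda(4_1;v^2)=\sum_{\alpha,\beta}v^{(\lambda+2\rho)\cdot(\beta-\alpha)}\sum_{\Theta_\alpha,\overline\Theta_\beta}\langle u,\,YY'\,XX'\,u\rangle .
\end{equation}

Define $\xi:\f_\mu\to\f_\mu$ by
\[
\sum_{\alpha+\beta=\mu}v^{(\lambda+2\rho)\cdot(\beta-\alpha)}\,\Theta_\alpha\overline\Theta_\beta=\sum_bb^-\otimes\xi(b^*)^+ .
\]
If $r(x)=\sum x_1\otimes x_2$, with $x_1$ and $x_2$ of degrees $\alpha$ and $\beta$, then \eqref{eq-Theta} gives
\[
\xi(x)=\sum(-v)^{\hgt\alpha}\,v^{\beta\cdot\beta/2+(\lambda+2\rho)\cdot(\beta-\alpha)}\,x_1\sigma(x_2).
\]
Since $r(f_ix)=\sum\big(f_ix_1\otimes x_2+v^{\alpha_i\cdot\alpha}x_1\otimes f_ix_2\big)$, it follows that
\[
\xi(f_ix)=v\Big(v^{\lambda_i+2+|x|\cdot\alpha_i}\,\xi(x)f_i-v^{-\lambda_i-2}f_i\,\xi(x)\Big).
\]
After applying $\sigma$, this is the bar of the recursion \eqref{eq-rec} for $\lambda'$. Hence $\sigma\xi=\overline A_{\lambda'}$. As $\langle u,y^+x^-u\rangle=\Sh_\lambda(\sigma y,x)$, the part of \eqref{eq-state} with $\alpha+\beta=\mu$ equals
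\[
\sum_b\Sh_\lambda(\overline A_{\lambda'}b^*,b)=\sum_b(A_\lambda\overline A_{\lambda'}b^*,b)=\tr\big(A_\lambda\overline A_{\lambda'}\big|_{\f_\mu}\big).
\]
Finally, $\Sh_\lambda$ vanishes on $\f_\mu$ when $\lambda-\mu$ is not a weight of $V_\lambda$.
\end{proof}

\subsection{Computations of $A_\lambda$}
From now on $n=3$. Let $\mu=m\alpha_1+l\alpha_2$ with $m\le l$, so that $\dim\f_\mu=m+1$ by the Poincar\'e--Birkhoff--Witt theorem. We use divided power monomials in the two opposite orders,
\[
b_c=f_1^{(m-c)}f_2^{(l)}f_1^{(c)},\qquad b'_w=f_2^{(l-w)}f_1^{(m)}f_2^{(w)}\qquad(0\le c,w\le m).
\]
Put $D_c=\{c\}!\{m-c\}!$ and $D'_w=\{w\}!\{l-w\}!$. The point of this choice is that the pairing between the two families is a single product.

\begin{lemma}\label{lem-pair}
For every integral weight $\lambda$,
\begin{align}
\Sh_\lambda(b_c,b'_w)&=\frac{\{\lambda_1\}_c\{\lambda_2\}_{l-c}}{D_cD'_w}\,\{\lambda_2+c-w\}_c\,\{\lambda_1-c+w\}_{m-c},\label{eq-Sh}\\
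(b_c,b'_w)&=\frac{v^{g+lc+(m-2c)w}}{D_cD'_w},\qquad g=\frac{(m-l)^2+m+l}2.\label{eq-L}
\end{align}
\end{lemma}

\begin{proof}
Write $\qb xk=\{x\}_k/\{k\}!$. If $E_iy=0$ and $K_iy=v^hy$, then
\[
E_i^{(a)}F_i^{(k)}y=\qb{h-k+a}{a}F_i^{(k-a)}y\qquad(a\le k).
\]
Also, $E_i$ commutes with $F_j$ for $i\ne j$. We move $F_2^{(l-w)}$ across the form and apply this rule to $y=F_1^{(c)}u_\lambda$. Then we move $F_1^{(m-c)}$ across and apply it to $y=F_2^{(w)}u_\lambda$. This gives
\begin{align*}
\Sh_\lambda(b_c,b'_w)&=\qb{\lambda_2+c-w}{l-w}\qb{\lambda_1+w-c}{m-c}\Sh_\lambda\big(f_2^{(w)}f_1^{(c)},f_1^{(c)}f_2^{(w)}\big)\\
&=\qb{\lambda_2+c-w}{l-w}\qb{\lambda_1+w-c}{m-c}\qb{\lambda_1}{c}\qb{\lambda_2}{w}.
\end{align*}
The products $\{\lambda_2\}_w\{\lambda_2+c-w\}_{l-w}$ and $\{\lambda_2\}_{l-c}\{\lambda_2+c-w\}_c$ consist of the same factors, so \eqref{eq-Sh} follows.

In \eqref{eq-Sh}, the coefficient of $v^{m\lambda_1+l\lambda_2}$ is
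\[
v^{lc+(m-2c)w-(m^2+l^2-m-l)/2}\big/(D_cD'_w).
\]
By Lemma \ref{lem-rec} it also equals $v^{-\mu\cdot\mu/2}(b_c,b'_w)$. Since $\mu\cdot\mu/2=m^2+l^2-ml$, we get \eqref{eq-L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Up to invertible diagonal factors, \eqref{eq-L} is the Vandermonde matrix $(v^{-2cw})_{0\le c,w\le m}$. So the elements $b_c$ form a basis of $\f_\mu$. Write $A_\lambda b_c=\sum_eA^\lambda_{ec}b_e$. Pairing with $b'_w$ and using \eqref{eq-R} and Lemma \ref{lem-pair}, we find, for $0\le w\le m$,
\[
\sum_{e=0}^m\frac{v^{g+le}A^\lambda_{ec}}{D_e}\,v^{(m-2e)w}=\frac{\{\lambda_1\}_c\{\lambda_2\}_{l-c}}{D_c}\sum_{e=0}^mR^\lambda_{ec}\,v^{(m-2e)w}.
\]
The Vandermonde matrix is invertible, so
\begin{equation}
A^\lambda_{ec}=v^{-g-le}\,\frac{D_e}{D_c}\,\{\lambda_1\}_c\{\lambda_2\}_{l-c}\,R^\lambda_{ec}.
\end{equation}
The $b_c$ are bar invariant, so the trace in Proposition \ref{prop-trace} is $\sum_{c,e}A^\lambda_{ec}\overline{A^{\lambda'}_{ce}}$. The ratios $D_e/D_c$ are bar invariant and cancel, as do the factors $v^{\pm g}$. Moreover $\overline{\{\lambda'_i\}_k}=\{\lambda_i+k+1\}_k$. This gives the formula for $J_{m,l}$. The case $m>l$ follows by exchanging $f_1$ and $f_2$.
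\end{proof}

\begin{example}
The terms with $m=0$ are $\{\lambda_2\}_l\{\lambda_2+l+1\}_l$, which are those of the Habiro--L\^e formula for $\sll_2$. For $\lambda=(1,0)$ the nonzero terms are $J_{0,0}=1$, $J_{1,0}=\{1\}\{3\}$ and $J_{1,1}=\{1\}\{5\}$. Their sum is $1+\{2\}\{4\}$, the $\sll_3$ specialization of the HOMFLY-PT polynomial of $4_1$.
\end{example}

\subsection{Computations at $t=e^{2\pi\ii/\kappa}$}
Let $\lambda=(N-1)\rho$, and write $v^x=e^{\pi\ii x/\kappa}$. The bar now becomes complex conjugation. Abbreviate $J_N=J_\lambda(4_1;e^{2\pi\ii/\kappa})$. For $0\le c,e\le m\le l$ and $\epsilon=\pm\delta$, define
\begin{align}
I_\epsilon(c,e)&=\frac1\kappa\int_{-\kappa/2}^{\kappa/2}s_c(\epsilon+u)\,s_{m-c}(\epsilon-u)\,v^{(2e-m)u}\,du,\label{eq-I}\\
T(c,e,m,l)&=v^{(l-m)(c-e)}\,s_c(\delta)s_{l-c}(\delta)\,s_e(-\delta)s_{l-e}(-\delta)\,I_\delta(c,e)\,\overline{I_{-\delta}(e,c)}.\label{eq-T}
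\end{align}

\begin{proposition}\label{prop-sum}
Let $\varepsilon_{ml}=2$ for $m<l$ and $\varepsilon_{mm}=1$. Then
\begin{equation}\label{eq-sum}
J_N=\operatorname{Re}\sum_{0\le c,e\le m\le l}\varepsilon_{ml}\,T(c,e,m,l),
\end{equation}
and $T=0$ unless $c\le N-1$ and $l-c\le N-1$.
\end{proposition}

\begin{proof}
Since $N=\kappa-\delta$, we have
\[
\{N-x\}=2\ii\sin\frac{\pi(x+\delta)}\kappa,\qquad \{-N-x\}=2\ii\sin\frac{\pi(x-\delta)}\kappa .
\]
Hence the four Pochhammer symbols in Theorem \ref{thm-formula} multiply to $s_c(\delta)s_{l-c}(\delta)s_e(-\delta)s_{l-e}(-\delta)$. At $w=c+u$, the left side of \eqref{eq-R} equals $(\ii)^ms_c(\delta+u)s_{m-c}(\delta-u)$. For $\lambda'$ the same holds with $-\delta$ in place of $\delta$. Extracting Fourier coefficients in $u$ gives
\[
R^\lambda_{ec}=(\ii)^mv^{2ce-cm}I_\delta(c,e),\qquad R^{\lambda'}_{ce}=(\ii)^mv^{2ce-em}I_{-\delta}(e,c).
\]
So $J_{m,l}=\sum_{c,e}T$ for $m\le l$, and $J_{l,m}=J_{m,l}$ because $\lambda_1=\lambda_2$. The number $J_N$ is real since $4_1$ is amphichiral, which proves \eqref{eq-sum}. The last claim holds because $s_k(\delta)=0$ for $k\ge N$.
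\end{proof}

\section{Poisson summation formula}\label{sec-Poisson}

We introduce the variables
\begin{equation}
\theta=\Big(\frac{c+\frac12}\kappa,\ \frac{e+\frac12}\kappa,\ \frac{m+1}\kappa,\ \frac{l+1}\kappa\Big),\qquad x=\sqrt\kappa\,(\theta-\theta^0).
\end{equation}
As $(c,e,m,l)$ runs over $\mathbb Z^4$, the point $x$ runs over a translate $\mathcal L$ of $\kappa^{-1/2}\mathbb Z^4$. Let $\mathcal W$ be the set of $x\in\mathcal L$ with $\max_j|x_j|\le\kappa^{1/10}$.

\begin{proposition}\label{prop-neglect}
The terms of \eqref{eq-sum} with $x\notin\mathcal W$ contribute $O\big(e^{8\kappa\Lambda_0-\eta\kappa^{1/5}}\big)$.
\end{proposition}

\begin{proof}
Changing the argument of $\kappa\Lambda$ by $O(\kappa^{-1})$ changes its value by $O(\log\kappa)$. So Lemma \ref{lem-global} gives $|s_k(\pm\delta)|\le\kappa^Ce^{-\kappa\Lambda(k/\kappa)}$. It also gives
\begin{equation}\label{eq-prod}
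|s_c(\delta+u)s_{m-c}(\delta-u)|\le\kappa^C\exp\Big(-\kappa\Lambda\big(\theta_1+\tfrac u\kappa\big)-\kappa\Lambda\big(\theta_3-\theta_1-\tfrac u\kappa\big)\Big),
\end{equation}
because the terms $\Lambda(u/\kappa)$ and $\Lambda(-u/\kappa)$ cancel. The two arguments in \eqref{eq-prod} add up to $\theta_3$. Hence \eqref{eq-quad} gives
\[
|I_\delta(c,e)|\le\kappa^C\exp\big(2\kappa\Lambda_0-\eta\kappa\|\theta_3-\tfrac53\|^2\big),
\]
and the same bound holds for $I_{-\delta}(e,c)$. Altogether, $|T|\le\kappa^Ce^{8\kappa\Lambda_0-\eta\kappa d(\theta)}$, where
\[
d(\theta)=\|\theta_1-\tfrac56\|^2+\|\theta_2-\tfrac56\|^2+\|\theta_4-\theta_1-\tfrac56\|^2+\|\theta_3-\tfrac53\|^2 .
\]

By Proposition \ref{prop-sum}, each nonzero term has $\theta$ within $O(\kappa^{-1})$ of the compact set
\[
\Omega=\{0\le\theta_1\le1,\quad 0\le\theta_4-\theta_1\le1,\quad\theta_1\le\theta_3\le\theta_4,\quad0\le\theta_2\le\theta_3\}.
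\]
If $d(\theta)=0$ with $\theta\in\Omega$, these inequalities force, in turn, $\theta_1=\frac56$, $\theta_4=\frac53$, $\theta_3=\frac53$ and $\theta_2=\frac56$. Near $\theta^0$ the function $d$ is a positive definite quadratic form in $\theta-\theta^0$. Thus $d(\theta)\ge\eta|\theta-\theta^0|^2$ on a neighborhood of $\Omega$. There are $O(\kappa^4)$ nonzero terms, and the proposition follows.
\end{proof}

The remaining terms will be summed with the Poisson formula. For a fixed Schwartz function $h$ on $\mathbb R^4$, the nonzero Fourier modes occur at frequencies of size at least $2\pi\sqrt\kappa$. So, uniformly in the translate $\mathcal L$,
\begin{equation}\label{eq-Poisson}
\kappa^{-2}\sum_{x\in\mathcal L}h(x)=\int_{\mathbb R^4}h(x)\,dx+O(\kappa^{-1}).
\end{equation}

\section{The geometry of the critical point}\label{sec-geom}

\begin{proposition}\label{prop-geom}
The point $\theta^0$ is a critical point of $V$, and
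\[
\zeta=8\Lambda_0,\qquad 2\pi\zeta=4\Vol(S^3\setminus4_1).
\]
Moreover $V(\theta^0+x)=\zeta-\pi Q(x)+O(|x|^3)$, where $Q$ is a quadratic form with positive definite real part and
\[
\int_{\mathbb R^4}e^{-\pi Q(x)}\,dx=\frac1{\sqrt{21}}.
\]
\end{proposition}

\begin{proof}
At $\theta^0$ every argument of $\Lambda$ in \eqref{eq-V} equals $\frac56$, and both factors of the first term vanish. So $\theta^0$ is critical and $\zeta=8\Lambda_0$. The regular ideal tetrahedron has volume $2\pi\Lambda_0$, and $S^3\setminus4_1$ consists of two such tetrahedra. This gives the value of $2\pi\zeta$.

Since $\Lambda''(\frac56)=\sqrt3\,\pi$,
\[
Q(x)=\frac{\sqrt3}2\sum_{j=1}^2\Big(2x_j^2+(x_3-x_j)^2+(x_4-x_j)^2\Big)-\ii\,(x_4-x_3)(x_1-x_2).
\]
Substitute $x=(y_1+y_3,\ y_1-y_3,\ y_1+y_2-y_4,\ y_1+y_2+y_4)$, a change of variables with Jacobian $4$. Then
\[
Q=2\sqrt3\,(y_1^2+y_2^2)+4\sqrt3\,y_3^2+2\sqrt3\,y_4^2-4\ii\,y_3y_4 .
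\]
The two blocks have determinants $12$ and $28$, so the integral equals $4/\sqrt{12\cdot28}=1/\sqrt{21}$.
\end{proof}

\begin{remark}
The eight Lobachevsky terms of $V$ match the geometry. In the coordinates of \cite{GTZ}, each ideal tetrahedron carries four simplices for $\mathrm{PGL}_3(\mathbb C)$. For the symmetric square of the holonomy of $S^3\setminus4_1$, all eight simplices are regular. The value $2\pi\zeta$ is the volume of this representation, which is maximal by \cite{BBI}.
\end{remark}

\section{Asymptotic expansion of the colored $\sll_3$ invariant}\label{sec-asym}

\subsection{Preparations}
We first evaluate the integrals \eqref{eq-I} near the critical point. Put
\[
G_0=\exp\Big(-\kappa\Lambda\big(\theta_1+\tfrac\delta\kappa\big)-\kappa\Lambda\big(\theta_3-\theta_1+\tfrac\delta\kappa\big)\Big).
\]
By \eqref{eq-quad}, $G_0\le Ce^{2\kappa\Lambda_0-\eta x_3^2}$ on $\mathcal W$.

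\begin{proposition}\label{prop-I}
For $x\in\mathcal W$,
\[
I_\delta(c,e)=\frac{(\kappa/\pi)^{2\delta}}{\Gamma(1+2\delta)}\Big(G_0+O\big(\kappa^{-1}(1+|x|)^4e^{2\kappa\Lambda_0-\eta x_3^2}\big)\Big).
\]
The same formula holds for $I_{-\delta}(e,c)$, with $-\delta$ and $\theta_2$ in place of $\delta$ and $\theta_1$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ on $[-\frac1{30},\frac1{30}]$ and supported in $[-\frac1{20},\frac1{20}]$. By \eqref{eq-prod} and \eqref{eq-quad}, inserting $\chi(u/\kappa)$ in \eqref{eq-I} changes the integral by $O(e^{2\kappa\Lambda_0-\eta\kappa})$. This is absorbed in the stated error, since $x_3^2\le\kappa^{1/5}$.

For complex $u$ with $|u|\le\kappa/11$, Lemma \ref{lem-local} gives
\[
s_c(\delta+u)\,s_{m-c}(\delta-u)=\frac{\kappa\,(\kappa/2\pi)^{2\delta}\,G(u)}{\Gamma(1+\delta+u)\Gamma(1+\delta-u)},
\]
where $G$ is holomorphic and
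\[
G(u)=\exp\Big(-\kappa\Lambda\big(\theta_1+\tfrac{\delta+u}\kappa\big)-\kappa\Lambda\big(\theta_3-\theta_1+\tfrac{\delta-u}\kappa\big)+O(1)\Big).
\]
Here the two terms involving $\Psi$ have a bounded sum, because $\Psi$ is odd. At $u=0$ they are $O(\kappa^{-2})$, so $G(0)=G_0(1+O(\kappa^{-1}))$.

Since $2e-m=\sqrt\kappa\,(2x_2-x_3)$, the integral with the cutoff equals
\[
\Big(\frac\kappa{2\pi}\Big)^{2\delta}\int_{\mathbb R}\frac{\gamma(u/\sqrt\kappa)\,du}{\Gamma(1+\delta+u)\Gamma(1+\delta-u)},
\]
where
\[
\gamma(y)=\chi\big(y/\sqrt\kappa\big)\,G(\sqrt\kappa\,y)\,e^{\pi\ii(2x_2-x_3)y}.
\]

It remains to bound the derivatives of $\gamma$. The function $\Lambda$ is real on the real axis. So an imaginary shift of size $O(\kappa^{-1/2})$ in its argument changes $\kappa\operatorname{Re}\Lambda$ by $O(1)$. Hence, for real $y$ with $|y|\le\sqrt\kappa/20$ and complex $y'$ with $|y'-y|\le1$, \eqref{eq-quad} gives
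\[
|G(\sqrt\kappa\,y')|\le C\exp\big(2\kappa\Lambda_0-\eta(x_1+y)^2-\eta(x_3-x_1-y)^2\big).
\]
Cauchy's estimate gives the same bound for the first four derivatives of $y\mapsto G(\sqrt\kappa\,y)$. Integrating in $y$, we obtain
\[
\sum_{k=0}^4\|\gamma^{(k)}\|_{L^1}\le C(1+|x|)^4e^{2\kappa\Lambda_0-\eta x_3^2}.
\]
Now Lemma \ref{lem-Fourier} gives the formula. The proof for $I_{-\delta}(e,c)$ is identical.
\end{proof}

\subsection{The terms near the critical point}
Define
\[
a(\theta)=e^{\delta(p_2-p_1)},\qquad p_j=2\Lambda'(\theta_j)+\Lambda'(\theta_3-\theta_j)+\Lambda'(\theta_4-\theta_j).
\]
This function is real and smooth near $\theta^0$. It is symmetric in $\theta_3$ and $\theta_4$, and $a(\theta^0)=1$.

\begin{proposition}\label{prop-T}
For $x\in\mathcal W$ and $m\le l$,
\[
T(c,e,m,l)=\omega(\delta)\,\kappa^2\Big(a(\theta)e^{\kappa V(\theta)}+O\big(\kappa^{-1}e^{\kappa\zeta-\eta|x|^2}\big)\Big).
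\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-local}, up to a factor $1+O(\kappa^{-1})$, the product of the four factorials in \eqref{eq-T} is
\[
\frac{\kappa^2\,e^{-\kappa\Lambda(\theta_1+\delta/\kappa)-\kappa\Lambda(\theta_4-\theta_1+\delta/\kappa)-\kappa\Lambda(\theta_2-\delta/\kappa)-\kappa\Lambda(\theta_4-\theta_2-\delta/\kappa)}}{\Gamma(1+\delta)^2\,\Gamma(1-\delta)^2}.
\]
This is at most $C\kappa^2\exp\big(4\kappa\Lambda_0-\eta(x_1^2+x_2^2+x_4^2)\big)$. We multiply it by the two integrals given by Proposition \ref{prop-I} and by the phase
\[
v^{(l-m)(c-e)}=e^{\pi\ii\kappa(\theta_4-\theta_3)(\theta_1-\theta_2)}.
\]
The powers $(\kappa/\pi)^{\pm2\delta}$ cancel. By the reflection formula, the six Gamma factors give $\omega(\delta)$. Expanding
\[
\kappa\Lambda(\tau\pm\delta/\kappa)=\kappa\Lambda(\tau)\pm\delta\Lambda'(\tau)+O(\kappa^{-1})
\]
turns the product of the exponentials into $a(\theta)e^{\kappa V(\theta)}(1+O(\kappa^{-1}))$. The error terms decay like a Gaussian in $x_1,x_2,x_4$ because of the factorials, and in $x_3$ because of the integrals. This absorbs the powers of $1+|x|$.
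\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Exchanging $m$ and $l$ preserves $\mathcal W$ and replaces $ae^{\kappa V}$ by its complex conjugate. So the real part of the weighted sum of $ae^{\kappa V}$ over $m\le l$ is the unweighted sum over all of $\mathcal W$. Also $\sum_{x\in\mathcal L}e^{-\eta|x|^2}=O(\kappa^2)$. Propositions \ref{prop-sum}, \ref{prop-neglect} and \ref{prop-T} therefore give
\[
J_N=\omega(\delta)\,\kappa^2\sum_{x\in\mathcal W}a(\theta)e^{\kappa V(\theta)}+O(\kappa^3e^{\kappa\zeta}).
\]
On $\mathcal W$ we have $\kappa^{-1/2}|x|^3=O(\kappa^{-1/5})$. By Proposition \ref{prop-geom} and Taylor's formula,
\[
a(\theta)e^{\kappa V(\theta)}=e^{\kappa\zeta}e^{-\pi Q(x)}\Big(1+\kappa^{-1/2}S(x)+O\big(\kappa^{-1}(1+|x|)^6\big)\Big),
\]
where $S$ is an odd polynomial that does not depend on $N$. Extending the sum from $\mathcal W$ to $\mathcal L$ adds a negligible Gaussian tail. We apply \eqref{eq-Poisson} to $e^{-\pi Q}$ and to $Se^{-\pi Q}$. The second integral vanishes by parity, and the first is $1/\sqrt{21}$. Hence
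\[
J_N=\omega(\delta)\,\kappa^4e^{\kappa\zeta}\Big(\frac1{\sqrt{21}}+O(\kappa^{-1})\Big)+O(\kappa^3e^{\kappa\zeta}).
\]
Since $\omega(\delta)>0$ for $|\delta|<\frac12$, the theorem follows.
\end{proof}

\section{Growth of the Turaev--Viro invariant}\label{sec-TV}

Let $r$ be prime to $3$ and let $v=e^{3\pi\ii/r}$. The colors of the $PSU(3)$ theory \cite{Le} are the dominant weights $\lambda$ in the root lattice with $\lambda_1+\lambda_2+2<r$. Their quantum dimensions are
\[
d_\lambda=\frac{\{\lambda_1+1\}\{\lambda_2+1\}\{\lambda_1+\lambda_2+2\}}{\{1\}^2\{2\}}.
\]
As is done for $\sll_2$ in \cite{CZ}, following \cite{DKY}, we take the Turaev--Viro invariant of a knot complement to be the squared norm of its Reshetikhin--Turaev vector:
\begin{equation}\label{eq-TV}
TV_r^{PSU(3)}(S^3\setminus K;v^2)=\Big(\sum_\lambda d_\lambda^2\Big)^{-1}\sum_\lambda\big|d_\lambda\,J_\lambda(K;v^2)\big|^2 .
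\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-TV}]
Write $r=3N\pm1$. Then $v^2=e^{2\pi\ii/\kappa}$ with $\kappa=r/3=N+\delta$ and $\delta=\pm\frac13$. The weight $\lambda=(N-1)\rho$ is a color, because $\rho=\alpha_1+\alpha_2$ and $2N<r$ for large $r$. Its quantum dimension tends to $-\delta^3\ne0$. The sum $\sum d_\lambda^2$ is positive and at most $r^C$.

All terms of \eqref{eq-TV} are nonnegative, so we may keep only this color. Theorem \ref{thm-main} then gives
\[
TV_r^{PSU(3)}(S^3\setminus4_1;v^2)\ge r^{-C}e^{2\kappa\zeta}
\]
for large $r$. Finally, $\frac{3\pi}{r}\cdot2\kappa\zeta=2\pi\zeta=4\Vol(S^3\setminus4_1)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-global}}
Let $h(\tau)=\log|2\sin\pi\tau|$. The points of $\frac12\mathbb Z$ cut the interval $[\frac x\kappa,\frac{k+x}\kappa]$ into a bounded number of pieces, on each of which $h$ is monotone. On each piece, discard the sample point $\frac{j+x}\kappa$ at which $h$ is largest. It contributes at most $\log2$. By monotonicity, the sum of $h$ over the other sample points of the piece is at most $\kappa\int h$, taken between its first and last sample points.

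The part of the interval not covered by these integrals has measure $O(\kappa^{-1})$. On it, $\kappa\int|h|=O(\log\kappa)$. Hence
\[
\log|s_k(x)|\le\kappa\int_{x/\kappa}^{(k+x)/\kappa}h(\tau)\,d\tau+O(\log\kappa),
\]
which is the claim. \qed

\subsection{Proof of Lemma \ref{lem-local}}
We have
\[
\Gamma(1+x)\,s_k(x)=\Big(\frac{2\pi}\kappa\Big)^k\,\Gamma(k+x+1)\exp\sum_{j=1}^k\Psi'\Big(\frac{j+x}\kappa\Big).
\]
The arguments of $\Psi'$ stay in a compact subset of $|\operatorname{Re}\tau|<1$, so the right side is holomorphic in $x$. Put $\tau=(k+x+\frac12)/\kappa$. By the midpoint rule, the sum in the exponent is
\[
\kappa\Psi(\tau)-\kappa\Psi\big(\tfrac{x+1/2}\kappa\big)+O(\kappa^{-1}).
\]
By Stirling's formula, $\Gamma(\kappa\tau+\frac12)=\sqrt{2\pi}\,(\kappa\tau/e)^{\kappa\tau}(1+O(\kappa^{-1}))$, where $e$ is Euler's number. It remains to use $-\Lambda(\tau)=\tau\log(2\pi\tau)-\tau+\Psi(\tau)$. \qed

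\subsection{Proof of Lemma \ref{lem-Fourier}}
Cauchy's beta integral \cite[5.12.5]{DLMF} states that, for $\delta>-\frac12$,
\[
\frac1{\Gamma(1+\delta+u)\Gamma(1+\delta-u)}=\frac1{2\pi}\int_{-\pi}^\pi B(\xi)e^{-\ii\xi u}\,d\xi,\qquad B(\xi)=\frac{(2\cos\frac\xi2)^{2\delta}}{\Gamma(1+2\delta)}.
\]
Extend $B$ by zero outside $[-\pi,\pi]$. The function $u\mapsto\gamma(u/\sqrt\kappa)$ has Fourier transform $\sqrt\kappa\,\widehat\gamma(\sqrt\kappa\,\xi)$. So the difference to be estimated is
\[
\frac1{2\pi}\int_{\mathbb R}\big(B(\xi)-B(0)\big)\sqrt\kappa\,\widehat\gamma(\sqrt\kappa\,\xi)\,d\xi .
\]
Let $M=\sum_{k\le4}\|\gamma^{(k)}\|_{L^1}$, so that $|\widehat\gamma(y)|\le CM(1+|y|)^{-4}$. On $|\xi|\le1$ we have $|B(\xi)-B(0)|\le C\xi^2$, because $B$ is smooth and even there. This range contributes $O(M/\kappa)$. On $|\xi|\ge1$ we have $\sqrt\kappa\,|\widehat\gamma(\sqrt\kappa\,\xi)|\le CM\kappa^{-3/2}\xi^{-4}$. Since $B$ is integrable, this range contributes $O(M\kappa^{-3/2})$. \qed

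\end{document}
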